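# A short proof of the boundary Carathéodory–Schur theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bolotnikov determined when there is a Schur function with a prescribed finite nontangential expansion at a boundary point, and when it is unique. We prove his full theorem, in its original form, from the Poisson representation of nonnegative harmonic functions and linear algebra. The proof uses no reduction algorithm, no parametrization of solutions and no Carathéodory–Julia theorem.

## 1. Introduction

### The theorem

Let $\mathcal S$ be the class of analytic functions on the unit disk $\mathbb D$ with $|f|\le1$. Fix a point $t_0$ with $|t_0|=1$, an integer $N\ge1$ and numbers $s_0,\dots,s_N\in\mathbb C$. Put $s_j=0$ for $j>N$ and $s(z)=\sum_j s_j(z-t_0)^j$. A *solution* is a function $f\in\mathcal S$ such that

$$f(z)=s(z)+o(|z-t_0|^N)\qquad\text{as } z\to t_0 \text{ nontangentially.}\tag{1}$$

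By Cauchy's estimates and integration along segments, (1) is equivalent to the nontangential limits $f^{(j)}(z)/j!\to s_j$ for $0\le j\le N$.

For $j,k\ge1$ define

$$p_{jk}=\sum_{r=1}^{k}\sum_{\ell=1}^{r}s_{j+\ell-1}\Psi_{\ell r}\,\overline{s_{k-r}},\qquad \Psi_{\ell r}=(-1)^{r-1}\binom{r-1}{\ell-1}t_0^{\,r+\ell-1}.\tag{2}$$

Put $P_m=[p_{jk}]_{j,k=1}^m$ and $B_m=(p_{1,m+1},\dots,p_{m,m+1})^T$. The empty matrix $P_0$ counts as positive definite, of rank $0$. Throughout the paper,

$$n \text{ is the largest integer with } 0\le n\le (N+1)/2 \text{ and } P_n\ge0.$$

If $1\le n\le N/2$, put $\delta=t_0\,(p_{n+1,n}-\overline{p_{n,n+1}})$. For $n\ge 1$, let $\mathcal S^{(n)}(t_0)$ be the set of $f\in\mathcal S$ with

$$\liminf_{z\to t_0}\ \frac{\partial^{2n-2}}{\partial z^{n-1}\partial\bar z^{n-1}}\,\frac{1-|f(z)|^2}{1-|z|^2}<\infty .$$

Consider two mutually exclusive conditions.

**(U)** $|s_0|=1$, $P_n$ is singular, and one of the following holds:

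- $N=2n-1$ and $\operatorname{rank}P_n=\operatorname{rank}P_{n-1}$;
- $N=2n$, $\delta=0$ and $\operatorname{rank}P_n=\operatorname{rank}[P_n\ B_n]$.

**(I)** $|s_0|=1$, $n\ge1$, $P_n>0$, and one of the following holds:

- $N=2n-1$;
- $N=2n$ and $\delta\ge0$;
- $N>2n$ and $\delta>0$.

**Theorem** (Bolotnikov [5]).

1. *There is exactly one solution if and only if (U) holds. That solution is a finite Blaschke product of degree $\operatorname{rank}P_n$.*
2. *There are infinitely many solutions if and only if $|s_0|<1$ or (I) holds. Under (I), every solution belongs to $\mathcal S^{(n)}(t_0)$.*
3. *Otherwise there is no solution.*

### Earlier proofs

Bolotnikov's proof [5] imports several substantial results. These include the higher order Carathéodory–Julia theorem, symmetry theorems for boundary expansions, a solvability criterion for a Stein equation, and the linear fractional parametrization of solutions from [7]. The case $|s_0|<1$ is also quoted. For later work see [8] and, for several boundary points, [6].

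The simplest earlier treatment that I know is that of Agler, Lykova and Young, who work in the half-plane with Hankel matrices. The main theorem of [1] covers complex data and solutions meromorphic at the node. The main theorems of [2] cover nontangential solutions and real data. Their proofs use:

- the Carathéodory–Julia theorem and the Julia–Nevanlinna reduction theorem;
- an identity matching reduction with Schur complementation;
- an auxiliary relaxed interpolation problem;
- separate inductions for existence, necessity and uniqueness.

For real data there is also an earlier criterion of Georgijević [11], and the problem is close to the truncated Hamburger moment problem [3, 9, 10].

### What is new

The theorem is Bolotnikov's, and its Hankel form is that of [1, 2]. The contribution here is a direct proof of the whole statement, including nonreal data with nontangential solutions, that needs none of the tools listed above. It has four steps.

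1. The substitution $z\mapsto z^M$ settles the case $|s_0|<1$ in a few lines (§2).
2. One generating function identity converts $P_n$, $B_n$ and $\delta$ into Hankel data (§3).
3. All necessary conditions come from expanding one integral as far as its moments allow (§4).
4. One matrix resolvent matches the first $2n$ coefficients, with an explicit margin of positivity. Any remaining coefficients are matched by *adding* a term smaller than that margin (§5). This replaces both the parametrization in [5] and the recursion in [1, 2].

Step 3 adapts the classical Hamburger–Nevanlinna argument [3, Theorem 3.2.1] to nonreal data. The companion matrix and the recursive extension in §5 are standard devices of moment theory; compare [9]. The generating function of a Hankel matrix is also used in [1]. I have not found the substitution in step 1, the exact translation in step 2, or the additive correction in step 4 in the literature on this problem.

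Beyond basic analysis and linear algebra, we quote only the following textbook fact [4, Chapter 7]. Let $\Pi$ be the open upper half-plane.

**Poisson representation.** *Every nonnegative harmonic function $V$ on $\Pi$ has the form*
$$V(\zeta)=\operatorname{Im}\zeta\,\Big(\kappa+\int_{\mathbb R}\frac{d\mu(t)}{|t-\zeta|^2}\Big),$$
*where $\kappa\ge0$ and $\mu$ is a nonnegative Borel measure.*

## 2. The case $|s_0|\ne1$

If $|s_0|>1$, there is clearly no solution.

**Lemma 1.** *If $|s_0|<1$, there are infinitely many polynomial solutions.*

*Proof.* For a positive integer $M$, let $q_M$ be the Taylor polynomial of order $N$ at $\zeta=1$ of $s(t_0\zeta^{1/M})$, using the principal branch. As $M\to\infty$, we have $s(t_0\zeta^{1/M})\to s_0$ uniformly on $|\zeta-1|\le\frac12$. So $q_M\to s_0$ coefficientwise. Fix $M$ with $\max_{\overline{\mathbb D}}|q_M|<1$. Then
$$f(z)=q_M\big((z/t_0)^M\big)+\varepsilon(z-t_0)^{N+1}$$
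equals $s(z)+O(|z-t_0|^{N+1})$ near $t_0$, and it belongs to $\mathcal S$ for all small $\varepsilon$. ∎

From now on, $|s_0|=1$.

## 3. Passing to the half-plane

The map $\gamma(x)=(1+ix)/(1-ix)$ takes $\Pi$ onto $\mathbb D$ and $0$ to $1$. It satisfies

$$\gamma(x)-\gamma(y)=\frac{2i(x-y)}{(1-ix)(1-iy)},\qquad 1-|\gamma(x)|^2=\frac{4\operatorname{Im}x}{|1-ix|^2}.\tag{3}$$

Substitute
$$z=t_0\gamma(x),\qquad f(z)=s_0\gamma(F(x)),\qquad s(z)=s_0\gamma(A(x)).$$
Then $A(x)=\sum_{j\ge1}a_jx^j$ near $0$. By the maximum principle, $f\leftrightarrow F$ is a bijection between $\mathcal S\setminus\{-s_0\}$ and the *Pick functions*, that is, the analytic functions on $\Pi$ with $\operatorname{Im}F\ge0$. Since $\gamma$ is conformal at $0$, condition (1) becomes

$$F(x)=a_1x+\dots+a_Nx^N+o(|x|^N)\qquad\text{as }x\to0\text{ nontangentially.}\tag{4}$$

A Pick function satisfying (4) will also be called a solution. Put
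$$H_m=[a_{j+k-1}]_{j,k=1}^m,\qquad b_m=(a_{m+1},\dots,a_{2m})^T .$$
The matrix $H_m$ is symmetric, so it is Hermitian exactly when $a_1,\dots,a_{2m-1}$ are real.

**Lemma 2.** *The number $n$ is the largest integer $\le(N+1)/2$ with $H_n\ge0$, and $\operatorname{rank}P_m=\operatorname{rank}H_m$ for $m\le n$. If $1\le n\le N/2$, then*
$$\operatorname{rank}[P_n\ B_n]=\operatorname{rank}[H_n\ b_n],\qquad \delta=4^{1-n}\operatorname{Im}a_{2n}.$$

*Proof.* Let $z,w$ be near $t_0$. Put $v=\bar w-\bar t_0$ and $w^*=1/\bar w=t_0/(1+t_0v)$. The binomial series gives
$$\sum_{r\ge\ell}\Psi_{\ell r}v^{r-1}=\frac{(-v)^{\ell-1}t_0^{2\ell-1}}{(1+t_0v)^{\ell}}=w^*(w^*-t_0)^{\ell-1}.$$
Hence (2) says that
$$K:=\sum_{j,k\ge1}p_{jk}(z-t_0)^{j-1}v^{k-1}=\frac{s(z)-s(w^*)}{z-w^*}\;w^*\,\overline{s(w)}.$$
Write $z=t_0\gamma(x)$ and $w=t_0\gamma(y)$, so that $w^*=t_0\gamma(\bar y)$. By (3),

$$K=\theta\,g(x)\overline{g(y)}\,\frac{A(x)-A(\bar y)}{x-\bar y}=\theta\sum_{j,k\ge1}a_{j+k-1}\;g(x)x^{j-1}\;\overline{g(y)y^{k-1}},\tag{5}$$

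where
$$g(x)=\frac{1-ix}{1-iA(x)},\qquad \theta=\frac{1-i\,\overline{A(y)}}{1-iA(\bar y)}.$$

Let $L_m$ be the $m\times m$ matrix whose $(j,k)$ entry is the coefficient of $(z-t_0)^{j-1}$ in $g(x)x^{k-1}$. We have $g(0)=1$ and $x=(z-t_0)/(2it_0)+\cdots$. So $L_m$ is lower triangular, with $k$-th diagonal entry $(2it_0)^{1-k}$.

The factor $\theta$ is a power series in $v$. It equals $1+O(v^m)$ if $a_1,\dots,a_{m-1}$ are real. Comparing coefficients in (5) therefore gives

$$P_m=L_mH_mL_m^*\qquad\text{whenever }a_1,\dots,a_{m-1}\text{ are real.}\tag{6}$$

If $A$ has a nonreal coefficient, let $a_r$ be the first one. Then (6) with $m=r$ shows that $P_r$ is not Hermitian, so $r>n$. Thus (6) holds for every $m\le n+1$. This proves the first sentence of the lemma.

Now let $1\le n\le N/2$ and take $m=n+1$ in (6). The first $n$ rows read $[P_n\ B_n]=L_n[H_n\ b_n]L_{n+1}^*$, which gives the equality of ranks. Moreover,
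$$P_{n+1}-P_{n+1}^*=L_{n+1}(H_{n+1}-H_{n+1}^*)L_{n+1}^* .$$
Since $H_n$ is real, the first $n$ columns of $H_{n+1}-H_{n+1}^*$ vanish except for the entry $2i\operatorname{Im}a_{2n}$ in position $(n+1,n)$. Comparing the $(n+1,n)$ entries gives
$$\delta=t_0\,(2it_0)^{-n}\cdot2i\operatorname{Im}a_{2n}\cdot\overline{(2it_0)^{1-n}}=4^{1-n}\operatorname{Im}a_{2n}.\qquad∎$$

We may therefore read (U) and (I) with $H$, $b$ and $\operatorname{Im}a_{2n}$ in place of $P$, $B$ and $\delta$.

## 4. Necessity, uniqueness and regularity

**Lemma 3.** *Let $F$ be a solution. Then $n\ge1$, and there is a finite measure $\mu\ge0$ on $\mathbb R$ with $\int t^{2n-2}d\mu<\infty$ such that*

$$F(x)=\int\frac{x\,d\mu(t)}{1-tx},\qquad a_j=\int t^{j-1}d\mu(t)\quad(1\le j\le2n-1).\tag{7}$$

*If $N\ge2n$, then $\operatorname{Im}a_{2n}\ge0$. If $N>2n$, then $\operatorname{Im}a_{2n}>0$.*

*Proof.* The Poisson representation of $V(\zeta)=\operatorname{Im}F(1/\bar\zeta)$ gives
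$$\frac{\operatorname{Im}F(x)}{\operatorname{Im}x}=\frac{\kappa}{|x|^2}+\int\frac{d\mu(t)}{|1-tx|^2}.$$
By (4), the left side stays bounded for $x=i\varepsilon$, $\varepsilon\downarrow0$. So $\kappa=0$, and $\mu$ is finite by monotone convergence. The two sides of the first formula in (7) are now analytic functions with the same imaginary part. Both tend to $0$ along $x=i\varepsilon$, so they are equal.

Let $m$ be the largest integer with $1\le m\le(N+1)/2$ and $\int t^{2m-2}d\mu<\infty$. Summing a finite geometric series, we get
$$F(x)=\sum_{j=1}^{2m-1}x^j\int t^{j-1}d\mu+x^{2m}G(x),\qquad G(x)=\int\frac{t^{2m-1}}{1-tx}\,d\mu(t).$$
Since $|\varepsilon t|\le|1-i\varepsilon t|$, dominated convergence gives $\varepsilon G(i\varepsilon)\to0$. Comparison with (4) yields $a_j=\int t^{j-1}d\mu$ for $j\le2m-1$. So $H_m$ is the Gram matrix of $1,t,\dots,t^{m-1}$ in $L^2(\mu)$, and $H_m\ge0$. Also

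$$\operatorname{Im}G(i\varepsilon)=\varepsilon\int\frac{t^{2m}}{1+\varepsilon^2t^2}\,d\mu(t)\ge0.\tag{8}$$

If $N\ge2m$, then (4) gives $G(i\varepsilon)\to a_{2m}$, so $\operatorname{Im}a_{2m}\ge0$.

If $N>2m$, then (4) gives $G(i\varepsilon)=a_{2m}+O(\varepsilon)$. Were $a_{2m}$ real, (8) and monotone convergence would give $\int t^{2m}d\mu<\infty$, contrary to the choice of $m$. So $\operatorname{Im}a_{2m}>0$, and $H_{m+1}$ is not Hermitian.

Thus $H_m\ge0$, and either $m+1>(N+1)/2$ or $H_{m+1}\not\ge0$. By Lemma 2, $m=n$. ∎

In particular, if a solution exists and $H_n>0$, then (I) holds.

**Corollary 4.** *If a solution exists and $H_n$ is singular, then (U) holds. The solution $f$ is then unique, and it is a Blaschke product of degree $\operatorname{rank}H_n$.*

*Proof.* The Gram matrix $H_n$ is singular, so some nonzero polynomial of degree less than $n$ vanishes $\mu$-almost everywhere. Hence $\mu$ consists of $d$ atoms, where $0\le d\le n-1$.

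By (7), $F$ is a real rational function, analytic at $0$. It has one simple pole $1/t$ on the Riemann sphere for each atom $t$, so its degree is $d$. Thus $f\in\mathcal S$ is rational of degree $d$ and unimodular on the circle. That is, $f$ is a Blaschke product of degree $d$.

Expanding (7) at $0$ now gives $a_j=\int t^{j-1}d\mu\in\mathbb R$ for all $j\le N$. Lemma 3 therefore excludes $N>2n$. For every $m\ge d$, the functions $1,\dots,t^{m-1}$ span the $d$-dimensional space $L^2(\mu)$, so their Gram matrix has rank $d$. Taking $m=n-1,\,n,\,n+1$ shows that $H_{n-1}$, $H_n$ and, if $N=2n$, also $[H_n\ b_n]$ have rank $d$. So (U) holds.

Finally, the difference of two solutions $F_1,F_2$ is rational of degree at most $2n-2$. It vanishes at $0$ to order at least $N+1\ge2n$, so it is zero. ∎

**Corollary 5.** *Every solution $f$ belongs to $\mathcal S^{(n)}(t_0)$.*

*Proof.* By (3) and (7),
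$$\frac{1-|f(z)|^2}{1-|z|^2}=\int|\varphi_t(z)|^2d\mu(t),\qquad \varphi_t(z)=\frac{1-ix}{(1-iF(x))(1-tx)}.$$
The functions $\varphi_t$ are analytic and locally bounded in $\mathbb D$, uniformly in $t$. So we may differentiate under the integral. The derivative in the definition of $\mathcal S^{(n)}(t_0)$ equals $\int|\varphi_t^{(n-1)}(z)|^2d\mu(t)$.

On the radius ending at $t_0$ we have $x=i\varepsilon$ with $0<\varepsilon\le1$. There $|1-tx|\ge1$ and $|1-iF(x)|\ge1$, and (7) gives $|F^{(j)}(x)|\le j!\int|t|^{j-1}d\mu$ for $1\le j\le n-1$. By the product and chain rules, $|\varphi_t^{(n-1)}(z)|\le\text{const}\cdot(1+|t|)^{n-1}$ on this radius. The square of this bound is $\mu$-integrable. ∎

## 5. Existence

**Lemma 6.** *Let $m\ge1$, and let $a_1,\dots,a_{2m}$ be any numbers such that $H_m\ge0$ and $b_m$ lies in the range of $H_m$. Then there are rational functions*
$$R(x)=a_1x+\dots+a_{2m}x^{2m}+O(x^{2m+1}),\qquad \omega(x)=x^m+O(x^{m+1})$$
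*such that, at all but finitely many points of $\Pi$,*

$$\operatorname{Im}R\ge|\omega|^2\operatorname{Im}a_{2m}.\tag{9}$$

*Proof.* Write $H=H_m$, a real symmetric matrix, and choose $c$ with $Hc=b_m$. Let $e_1,\dots,e_m$ be the standard basis, and let $C$ be the matrix with columns $e_2,\dots,e_m,c$. Then $C^{k-1}e_1=e_k$ for $k\le m$. The matrix $HC=[a_{j+k}]_{j,k=1}^m$ is symmetric, so $HC=C^TH$. Define
$$u(x)=x(I-xC)^{-1}e_1=\sum_{k\ge1}x^kC^{k-1}e_1,\qquad R=e_1^THu,\qquad \omega=e_m^Tu .$$

Clearly $\omega=x^m+O(x^{m+1})$ and $R=a_1x+O(x^2)$. For $1\le j,k\le m$, the coefficient of $x^{j+k}$ in $R$ is
$$e_1^THC^{j+k-1}e_1=(C^{j-1}e_1)^T\,HC\,(C^{k-1}e_1)=a_{j+k}.$$

Since $e_1=x^{-1}u-Cu$, we have $\overline R=u^*He_1=x^{-1}u^*Hu-u^*HCu$. All entries of the symmetric matrix $HC$ are real, except possibly the last diagonal entry $a_{2m}$. Therefore
$$\operatorname{Im}R=\frac{\operatorname{Im}x}{|x|^2}\,u^*Hu+|\omega|^2\operatorname{Im}a_{2m}$$
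whenever $x\in\Pi$ and $I-xC$ is invertible. As $H\ge0$, this proves (9). ∎

The imaginary part of a rational function takes negative values near any pole. So a rational function whose imaginary part is nonnegative on $\Pi$ outside a finite set is a Pick function. In particular, $R$ is a Pick function when $\operatorname{Im}a_{2m}\ge0$.

The numbers $a_j$ with $j>N$ do not appear in (4), so we are free to redefine them below.

### Condition (U) gives a solution

If $N=2n$, then (U) says that $a_{2n}$ is real and that $b_n$ lies in the range of $H_n$. Lemma 6 with $m=n$ gives a solution $R$.

If $N=2n-1$, then $\operatorname{rank}H_n=\operatorname{rank}H_{n-1}$. So the last column of $H_n$ is a linear combination of the others, with real coefficients $\lambda_k$:
$$a_{n+j}=\sum_{k=1}^{n-1}\lambda_ka_{k+j}\qquad(0\le j\le n-1).$$
Define $a_{2n}$ by the same formula with $j=n$. Then $a_{2n}$ is real and $b_n=\sum_k\lambda_kH_ne_{k+1}$. Again Lemma 6 gives a solution.

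### Condition (I) gives infinitely many solutions

Here $H_n>0$, so the range condition in Lemma 6 is automatic. Condition (I) leaves three cases.

*Case 1: $N=2n-1$.* Every real choice of $a_{2n}$ gives a solution $R$, and different choices give different solutions.

*Case 2: $N=2n$ and $a_{2n}$ is real.* Choose a real $a_{2n+1}$ so large that $H_{n+1}>0$. Then argue as in Case 1, with $n+1$ in place of $n$.

*Case 3: $N\ge2n$ and $\beta:=\operatorname{Im}a_{2n}>0$.* Take $R$ and $\omega$ from Lemma 6 with $m=n$. Since $A-R=O(x^{2n+1})$, the function
$$\eta=\frac{A-R}{\beta\omega^2}$$
is analytic at $0$, and $\eta(0)=0$. Apply Lemma 1 to the Taylor coefficients of $\eta\circ\gamma^{-1}$ at the point $1$, and compose the resulting polynomials with $\gamma$. This gives infinitely many rational functions $h$ with $|h|\le1$ on $\Pi$ and $h-\eta=O(x^{N+1})$. For each of them put
$$F=R+\beta\omega^2h .$$
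By (9), $\operatorname{Im}F\ge\beta|\omega|^2(1-|h|)\ge0$ on $\Pi$ outside a finite set, so $F$ is a Pick function. Also
$$F-A=\beta\omega^2(h-\eta)=O(x^{N+1}).$$
So $F$ is a solution, and different $h$ give different $F$.

### Proof of the theorem

Section 2 covers $|s_0|\ne1$. Let $|s_0|=1$. By Lemma 3 and Corollary 4, a solution can exist only under (U) or (I). Under (U) we have constructed a solution. By Corollary 4 and Lemma 2, it is unique and is a Blaschke product of degree $\operatorname{rank}P_n$. Under (I) we have constructed infinitely many solutions, and by Corollary 5 every solution lies in $\mathcal S^{(n)}(t_0)$. All three assertions follow. ∎

## 6. Two by-products

**Radial and rational solutions.** Section 4 uses (4) only on the imaginary axis, and every solution we constructed is rational. So the theorem is unchanged if (1) is required only along the radius. It is also unchanged if solutions are required to be rational. For real data in the half-plane, equivalences of this kind appear in [2].

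**The condition $\delta=0$ in (U) is redundant.** Suppose that $H_n\ge0$ is singular and $b_n=H_nc$. The matrix $C$ of Lemma 6 preserves $\ker H_n$, because $H_nC=C^TH_n$. It also shifts any vector with last coordinate $0$ down by one place. Hence $\ker H_n$ contains a vector $\xi$ with $\xi_n\ne0$, and we may take $\xi$ real because $H_n$ is real. Then $\xi^Tb_n=\xi^TH_nc=0$. Taking imaginary parts gives $\operatorname{Im}a_{2n}=0$, that is, $\delta=0$.
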